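\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\calP}{\mathcal P}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\LHomeo}{\mathsf{LHomeo}}
\newcommand{\LDiag}{\mathsf{LDiag}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[Local homeomorphisms and $l$-diagrams]{A short proof of the correspondence between surjective local homeomorphisms and $l$-diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ara and Claramunt showed that surjective local homeomorphisms of totally disconnected compact metrizable spaces, up to conjugacy, correspond bijectively to certain two-colored separated Bratteli diagrams, the \emph{$l$-diagrams}, up to isomorphism and contraction. We give a short, self-contained proof of their theorem. The idea is to label the red edges, and not only the vertices, by clopen sets. An $l$-diagram then becomes a pair of sequences of partitions, which we call a \emph{ladder}, and contraction becomes passage to a subsequence. The correspondence for homeomorphisms follows by counting pre-images.
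\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A dynamical system on a totally disconnected compact space can be studied through finer and finer clopen partitions, and the way these partitions fit together can be recorded in an infinite graph. Herman, Putnam and Skau \cite{HPS} did this for essentially minimal homeomorphisms, using ordered versions of the diagrams of Bratteli \cite{Bra}. A second approach, which presents the system as an inverse limit of finite graphs, was developed by Gambaudo and Martens \cite{GM}, Akin, Glasner and Weiss \cite{AGW}, and Shimomura \cite{Shi}.

Separated graphs, introduced by Ara and Goodearl \cite{AG}, were linked to dynamics by Ara and Exel \cite{AE} and by Ara and Lolk \cite{AL}; see \cite{Ara} for a recent survey. Ara and Claramunt \cite{AC} used them to describe the class $\LHomeo$ of all surjective local homeomorphisms of totally disconnected compact metrizable spaces. Their models, the $l$-diagrams, have blue edges, which encode the space, and red edges, which encode the map. The purpose of this paper is to give a simpler proof of their main theorem \cite[Theorem 1.1]{AC}.

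\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Conjugacy classes of systems in $\LHomeo$ are in bijection with classes of $l$-diagrams under the equivalence relation generated by isomorphism and contraction.
\end{theorem}

The bijection we obtain is the one constructed in \cite{AC}. Its restriction to invertible systems \cite[Theorem 1.2]{AC} comes with almost no further work.

\begin{theorem}[Theorem \ref{thm:homeo}]
Under this bijection, homeomorphisms correspond to $h$-diagrams.
\end{theorem}

In \cite[Section 3]{AC} the diagram of $(X,\sigma)$ is built from a single sequence of partitions $\calP_n$, and a red edge records a relation such as $Z'\subseteq\sigma(Z)$. A red path is then a zigzag of inclusions, and three long arguments are needed to handle such paths. The first checks that the axioms of an $l$-diagram survive contraction. The second shows, by inductive lifting, that contraction amounts to omitting partitions. The third reduces to diagrams without parallel red edges and compares such a diagram, edge by edge, with the one built from its cylinder sets. Claramunt's later account of the invertible case \cite{Cla} works in the same framework, and refers to \cite{AC} for independence of the choice of partitions.

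We regard the red edge above as the \emph{set} $Z\cap\sigma^{-1}(Z')$. The red edges then form a second sequence of partitions $\calQ_n$, tied to the first by a single rule:
\begin{quote}
$\calQ_n=\calP_n$ for even $n$, and $\sigma$ maps each member of $\calQ_n$ bijectively onto a member of $\calP_n$ for odd $n$.
\end{quote}
We call such a pair of sequences a \emph{ladder}. The rule involves one index at a time, so it is inherited by parity-preserving subsequences, and it allows two ladders to be spliced. The red paths used in a contraction are simply decreasing chains of members of the $\calQ_n$, which replaces the second argument. Every $l$-diagram, with or without parallel red edges, is the diagram of a ladder that can be read off from its axioms. This replaces the third argument and makes the first unnecessary.

Several ingredients come from earlier work. The definitions and the two constructions being compared are those of Ara and Claramunt. The pairs $(\calP_n,\calQ_n)$ with $n$ odd are essentially their \emph{$\sigma$-cylinder decompositions}. In \cite[Section 5.2]{AC}, after the correspondence has been established, they attach a refining sequence of these to an $l$-diagram in order to study generalized finite shifts. What we add is the observation that such data, taken as the starting point, prove the correspondence itself. Splicing two sequences of partitions is the classical intertwining argument for Bratteli diagrams \cite{Bra,HPS}, a version of which is also used in \cite{AC}. Defining a map as a limit of maps between finite sets is in the spirit of \cite{GM,AGW,Shi}. No result from these papers is used in our proofs. We do not discuss the approximation theorems of \cite[Sections 5 and 6]{AC}.

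The paper is organized as follows. Section \ref{sec:prelim} fixes terminology. Section \ref{sec:corr} recalls $l$-diagrams, introduces ladders and proves Theorem \ref{thm:intro}. Section \ref{sec:homeo} treats homeomorphisms.

\section{Preliminaries}\label{sec:prelim}

Here we collect our conventions on graphs and on partitions.

\subsection{Separated graphs}

A \emph{separated graph} $(F,D)$ is a directed graph $F=(F^0,F^1,r,s)$ together with a partition $D_v$ of $r^{-1}(v)$ into non-empty sets, for each vertex $v$. An edge $e$ goes \emph{from} $s(e)$ \emph{to} $r(e)$, and we say that $s(e)$ \emph{emits} $e$. A \emph{path} is a sequence of edges $(e_1,\dots,e_k)$ with $s(e_i)=r(e_{i+1})$. Its first edge is $e_1$, its last edge is $e_k$, its range is $r(e_1)$ and its source is $s(e_k)$.

A separated graph is a \emph{separated Bratteli diagram} if $F^0=\bigsqcup_{n\ge0}F^{0,n}$ and $F^1=\bigsqcup_{n\ge0}F^{1,n}$, where all the pieces are finite and non-empty, $r(F^{1,n})=F^{0,n}$ and $s(F^{1,n})=F^{0,n+1}$. We call $F^{0,n}$ \emph{level $n$}, and we call a vertex \emph{even} or \emph{odd} according to its level.

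\subsection{Dynamical systems}

The class $\LHomeo$ consists of the pairs $(X,\sigma)$ in which $X$ is a non-empty totally disconnected compact metrizable space and $\sigma\colon X\to X$ is a surjective local homeomorphism. We write $(X,\sigma)\sim_{t.c.}(X',\sigma')$ if the two systems are \emph{conjugate}, that is, if $h\sigma=\sigma'h$ for some homeomorphism $h\colon X\to X'$.

All \emph{partitions} of $X$ are finite and consist of non-empty clopen sets. We write $\calP\precsim\calP'$ if $\calP'$ refines $\calP$, and $\calP\vee\calP'$ for the partition into non-empty intersections of a member of $\calP$ with a member of $\calP'$. If a point or a non-empty set $A$ lies in a member of $\calP$, we denote that member by $\calP(A)$.

A sequence $\calP_0\precsim\calP_1\precsim\cdots$ is \emph{generating} if any two distinct points lie in different members of some $\calP_n$. Such sequences exist because $X$ has a countable basis of clopen sets. The following fact is standard.

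\begin{lemma}\label{lem:gen}
Let $(\calP_n)$ be a generating sequence.
\begin{enumerate}[\upshape(i)]
\item The map $x\mapsto(\calP_n(x))_n$ is a homeomorphism from $X$ onto the space $\varprojlim\calP_n$ of chains $Z_0\supseteq Z_1\supseteq\cdots$ with $Z_n\in\calP_n$.
\item Any given partition of $X$ is refined by $\calP_n$ for all large $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map is continuous and injective. By compactness it is onto, and hence a homeomorphism. The members of the $\calP_n$ therefore form a basis, so every clopen set is a finite union of them. This gives (ii).
\end{proof}

\section{The correspondence through ladders}\label{sec:corr}

In this section we prove the main theorem. We begin with the class of diagrams from \cite[Definition 3.2]{AC}.

\begin{definition}\label{def:l}
Let $(F,D)$ be a separated Bratteli diagram whose edges are colored blue or red, and let $B_v$ and $R_v$ be the sets of blue and of red edges with range $v$. We call $(F,D)$ an \emph{$l$-diagram} if it satisfies the following conditions.
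\begin{enumerate}[(a)]
\item If $v$ is even, then $D_v=\{B_v,R_v\}$.
\item If $v$ is odd, then $D_v$ consists of $B_v$ and of a partition of $R_v$ into sets $R(f)$, indexed bijectively by the red edges $f$ emitted by $v$.
\item Every even vertex outside level $0$ emits exactly one edge of each color.
\item Every vertex of level $1$ emits edges of both colors, and no odd vertex emits two blue edges.
\item If $v$ is even, the blue paths of length two with range $v$ have the same set of sources as the red paths $(f_0,f_1)$ with range $v$ and $f_1\in R(f_0)$.
\item Every red path of length two with odd range has the same source and range as some blue path.
\item If $v$ is odd, $g$ is a red edge emitted by $v$, and $u$ is the source of a blue path of length two with range $v$, then exactly one red path $(f_0,f_1)$ with $f_0\in R(g)$ has source $u$.
\end{enumerate}
We write $\LDiag$ for the class of $l$-diagrams, and often abbreviate $(F,D)$ to $F$.
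\end{definition}

In \cite{AC}, condition (e) is written with disjoint unions and the blue path in (f) is said to be unique. Both refinements follow from (b)--(d).

A red path is \emph{admissible} if $f'\in R(f)$ whenever $f,f'$ are consecutive edges of the path and $s(f)$ is odd. A \emph{contraction sequence} is a sequence of integers $m=(m_n)_{n\ge0}$ with $0\le m_0<m_1<\cdots$ and $m_n\equiv n\pmod2$.

\begin{definition}\label{def:contr}
The \emph{contraction} $F_m$ of an $l$-diagram $F$ has $F^{0,m_n}$ as its level $n$. Its blue edges from level $n+1$ to level $n$ are the blue paths of $F$ from level $m_{n+1}$ to level $m_n$, and its red edges are the admissible red paths between these levels. If $\bar f$ is a red edge of $F_m$ with odd source, and $f$ is the last edge of the path $\bar f$, then $R(\bar f)$ consists of the red edges of $F_m$ whose first edge lies in $R(f)$. The separation is given by (a) and (b).

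An \emph{isomorphism} of $l$-diagrams is a graph isomorphism that respects levels, colors and the assignment $f\mapsto R(f)$. We denote by $\sim_l$ the equivalence relation on $\LDiag$ generated by isomorphism and contraction.
\end{definition}

That $F_m$ is again an $l$-diagram will be a by-product of the proof of the following theorem.

\begin{theorem}[Ara--Claramunt]\label{thm:main}
Constructions \ref{con:diagram} and \ref{con:system} below induce mutually inverse maps
\[
\Phi\colon\LHomeo/{\sim_{t.c.}}\longrightarrow\LDiag/{\sim_l},\qquad
\Psi\colon\LDiag/{\sim_l}\longrightarrow\LHomeo/{\sim_{t.c.}}.
\]
\end{theorem}

\subsection{From \texorpdfstring{$\LHomeo$}{LHomeo} to \texorpdfstring{$\LDiag$}{LDiag}}

Fix $(X,\sigma)\in\LHomeo$. Put $\tau_n=\mathrm{id}_X$ for even $n$ and $\tau_n=\sigma$ for odd $n$.

\begin{definition}\label{def:ladder}
A \emph{ladder} on $(X,\sigma)$ is a pair $L=(\calP_n,\calQ_n)_{n\ge0}$ of generating sequences such that, for every $n$, the map $\tau_n$ sends each member of $\calQ_n$ bijectively onto a member of $\calP_n$. For even $n$ this just says that $\calQ_n=\calP_n$. The pair $(\calP_n,\calQ_n)$ is the $n$th \emph{rung} of $L$.
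\end{definition}

If $m$ is a contraction sequence, then $L_m:=(\calP_{m_n},\calQ_{m_n})_{n\ge0}$ is again a ladder, since $\tau_{m_n}=\tau_n$.

One source of ladders is the following notion from \cite[Section 3.1]{AC}, which we restate in our terms. A generating sequence $(\calP_n)$ is \emph{$\sigma$-refined} if $\sigma$ is injective on each member of $\calP_0$ and, for every even $n$, each set $\sigma(Z)$ with $Z\in\calP_n$ is a union of members of $\calP_{n+1}$, and $\sigma^{-1}(\calP_{n+1})\precsim\calP_{n+2}$.

\begin{lemma}\label{lem:exist}
There exist $\sigma$-refined sequences. Any such sequence $(\calP_n)$ becomes a ladder on setting $\calQ_n=\calP_n$ and $\calQ_{n+1}=\calP_n\vee\sigma^{-1}(\calP_{n+1})$ for even $n$.
\end{lemma}
\begin{proof}
By compactness, $\sigma$ is injective on the members of some partition. Being open and continuous, $\sigma$ sends clopen sets to clopen sets. So each requirement on $\calP_n$ is met once $\calP_n$ refines a certain partition depending only on the earlier terms. By Lemma \ref{lem:gen}(ii), every generating sequence has a $\sigma$-refined subsequence.

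For even $n$ we have $\calP_n\precsim\calQ_{n+1}\precsim\calP_{n+2}$, so $(\calQ_n)$ is generating. The members of $\calQ_{n+1}$ are the sets $Z\cap\sigma^{-1}(Z')$ with $Z\in\calP_n$, $Z'\in\calP_{n+1}$ and $Z'\subseteq\sigma(Z)$. The map $\sigma$ sends such a set bijectively onto $Z'$.
\end{proof}

\begin{construction}\label{con:diagram}
The diagram $\Delta(L)$ of a ladder $L$ has a copy of $\calP_n$ as its level $n$. For $n\ge1$, its edges from level $n$ to level $n-1$ are:
\begin{itemize}
\item a blue edge $e_Z$ from $Z$ to $\calP_{n-1}(Z)$, for each $Z\in\calP_n$;
\item a red edge $f_A$ from $\tau_n(A)$ to $\tau_{n-1}(\calQ_{n-1}(A))$, for each $A\in\calQ_n$.
\end{itemize}
For odd $n$ and $A\in\calQ_n$ we set
\[
R(f_A)=\{f_{A'}\mid A'\in\calQ_{n+1},\ A'\subseteq A\}.
\]
The separation is given by (a) and (b) of Definition \ref{def:l}.
\end{construction}

\begin{remark}
For the ladder of Lemma \ref{lem:exist}, this is the diagram constructed in \cite[Section 3.1]{AC}. Indeed, let $n$ be even, $Z\in\calP_n$, $Z'\in\calP_{n+1}$ and $Z''\in\calP_{n+2}$. There is a red edge from $Z'$ to $Z$ exactly when $Z'\subseteq\sigma(Z)$, namely $f_A$ with $A=Z\cap\sigma^{-1}(Z')$. There is one from $Z''$ to $Z'$ exactly when $\sigma(Z'')\subseteq Z'$, and it lies in $R(f_A)$ exactly when $Z''\subseteq Z$.
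\end{remark}

\begin{example}
For the one-sided shift on $\{0,1\}^{\mathbb N}$, let $\calP_n$ and $\calQ_n$ be the partitions according to the first $\lfloor n/2\rfloor$ and the first $\lceil n/2\rceil$ symbols. This is a ladder. Levels $0$ and $1$ of its diagram are single vertices, joined by one blue edge and two parallel red edges, so it does not arise from Lemma \ref{lem:exist}.
\end{example}

The key point is that paths of either color are just chains of sets.

\begin{lemma}\label{lem:paths}
Let $k<n$. In $\Delta(L)$, the blue paths from level $n$ to level $k$ are the paths $(e_{\calP_{k+1}(Z)},\dots,e_{\calP_n(Z)})$, one for each $Z\in\calP_n$. The admissible red paths are the paths $(f_{\calQ_{k+1}(A)},\dots,f_{\calQ_n(A)})$, one for each $A\in\calQ_n$. The former goes from $Z$ to $\calP_k(Z)$, and the latter from $\tau_n(A)$ to $\tau_k(\calQ_k(A))$.
\end{lemma}
\begin{proof}
The blue case is clear. For the red case, let $A\in\calQ_i$ and $A'\in\calQ_{i+1}$ with $i\ge1$. It suffices to see that $(f_A,f_{A'})$ is an admissible path if and only if $A'\subseteq A$. If $i$ is even, this holds because $s(f_A)=A$ and $r(f_{A'})=\calQ_i(A')$. If $i$ is odd, admissibility requires $f_{A'}\in R(f_A)$, that is, $A'\subseteq A$, and in that case $r(f_{A'})=\sigma(A)=s(f_A)$.
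\end{proof}

\begin{proposition}\label{prop:diagram}
For every ladder $L$, the diagram $\Delta(L)$ is an $l$-diagram. Moreover, $\Delta(L)_m\cong\Delta(L_m)$ for every contraction sequence $m$.
\end{proposition}
\begin{proof}
Let $Z\in\calP_n$. Since $\tau_n$ is onto, $Z=\tau_n(A)$ for at least one $A\in\calQ_n$, and for exactly one if $n$ is even. If $n\ge1$, these sets $A$ label the red edges emitted by $Z$, and $e_Z$ is the only blue edge emitted by $Z$. The red edges with range $Z$ are the $f_{A'}$ with $A'\in\calQ_{n+1}$ contained in one of these sets $A$. Thus $B_Z$ and $R_Z$ are non-empty, and for odd $n$ the non-empty sets $R(f_A)$ partition $R_Z$. So $\Delta(L)$ is a separated Bratteli diagram satisfying (a)--(d).

Let $S$ be the set of members of $\calP_{n+2}$ contained in $Z$. These are the sources of the blue paths of length two with range $Z$. If $n$ is even, Lemma \ref{lem:paths} shows that $S$ is also the set of sources of the admissible red paths of length two with range $Z$, which is (e).

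If $n$ is odd, take $A\in\calQ_n$ with $\sigma(A)=Z$. A red path $(f_0,f_1)$ with $f_0\in R(f_A)$ is automatically admissible. By Lemma \ref{lem:paths}, these paths correspond to the sets $A'\in\calQ_{n+2}$ contained in $A$, and their sources are the sets $\sigma(A')\in\calP_{n+2}$. As $\sigma\colon A\to Z$ is a bijection, the sets $\sigma(A')$ are pairwise disjoint with union $Z$. Hence they run through $S$ exactly once, which gives both (f) and (g).

Finally, Lemma \ref{lem:paths} labels the edges of $\Delta(L)_m$ by the members of the partitions $\calP_{m_n}$ and $\calQ_{m_n}$, $n\ge1$, with the same sources and ranges as in $\Delta(L_m)$. Let $n$ be odd, $A\in\calQ_{m_n}$ and $A'\in\calQ_{m_{n+1}}$. The path labeled $A$ has last edge $f_A$, and the first edge of the path labeled $A'$ lies in $R(f_A)$ if and only if $A'\subseteq A$. So the separations agree as well.
\end{proof}

\begin{proposition}\label{prop:splice}
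If $L^0$ and $L^1$ are ladders on $(X,\sigma)$, then $\Delta(L^0)\sim_l\Delta(L^1)$.
\end{proposition}
\begin{proof}
We take two rungs at a time, alternately from each ladder. Precisely, for even numbers $k_0<k_1<\cdots$, let rungs $2i$ and $2i+1$ of a sequence $M$ be rungs $k_i$ and $k_i+1$ of $L^0$ if $i$ is even, and of $L^1$ if $i$ is odd. By Lemma \ref{lem:gen}(ii), we can choose each $k_{i+1}$ so large that the partition in rung $2i+2$ refines both partitions in rung $2i+1$. Parities are preserved, so $M$ is a ladder.

The rungs of $M$ numbered $0,1,4,5,8,9,\dots$ form a parity-preserving subsequence of both $M$ and $L^0$. Those numbered $2,3,6,7,\dots$ form one of both $M$ and $L^1$. Proposition \ref{prop:diagram} now gives $\Delta(L^0)\sim_l\Delta(M)\sim_l\Delta(L^1)$.
\end{proof}

\subsection{From \texorpdfstring{$\LDiag$}{LDiag} to \texorpdfstring{$\LHomeo$}{LHomeo}}\label{sub:back}

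Fix an $l$-diagram $F$. We first rewrite it as two inverse sequences of finite sets.

Every vertex $u$ outside level $0$ emits exactly one blue edge. By (c) and (d), only existence at odd levels $n\ge3$ needs an argument. Such a vertex emits some edge $f_1$. If $f_1$ is red, then $r(f_1)$ emits a red edge $f_0$ by (c), and (f) applied to $(f_0,f_1)$ provides a blue edge emitted by $u$. Writing $V_n=F^{0,n}$, we therefore have maps
\[
p\colon V_{n+1}\to V_n,\qquad p(u)=\text{the range of the blue edge emitted by }u.
\]

For $n\ge1$, let $W_n$ be the set of red edges with source in $V_n$. When $n$ is even, (c) allows us to identify $W_n$ with $V_n$ through $s$. We also put $W_0=V_0$, so that $s\colon W_n\to V_n$ is the identity for all even $n$. Define
\[
q\colon W_{n+1}\to W_n,\qquad
q(f)=\begin{cases}r(f)&\text{if $n$ is even},\\ \text{the edge $g$ with }f\in R(g)&\text{if $n$ is odd}.\end{cases}
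\]
By (a) and (b), the maps $p$ and $q$ are onto, and $r=sq$ on red edges. The admissible red paths of length two are the pairs $(q(f),f)$ with $f\in W_{n+2}$, $n\ge0$, and such a path has range $sq^2(f)$. Hence (e), (f) and (g) read as follows.
\begin{enumerate}
\item[(E)] For even $n$, we have $q^2=p^2$ on $W_{n+2}=V_{n+2}$.
\item[(F)] For odd $n$, we have $sq^2=p^2s$ on $W_{n+2}$.
\item[(G)] For odd $n$, if $g\in W_n$ and $u\in V_{n+2}$ satisfy $s(g)=p^2(u)$, then exactly one $f\in W_{n+2}$ satisfies $q^2(f)=g$ and $s(f)=u$.
\end{enumerate}

\begin{construction}\label{con:system}
Let $X_F=\varprojlim(V_n,p)$ be the space of infinite blue paths with range in level $0$, and let $v_n\colon X_F\to V_n$ be its coordinates. An inverse limit is unchanged on passing to a subsequence, and by (E) the sequences $(V_n,p)$ and $(W_n,q)$ have the same even subsequence. So we also have $X_F=\varprojlim(W_n,q)$, with coordinates
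\[
w_n=v_n\quad(n\text{ even}),\qquad w_n=q\,v_{n+1}\quad(n\text{ odd}).
\]
By (F), the maps $s\colon W_n\to V_n$ are compatible with the odd subsequences. They therefore induce a continuous map $\sigma_F\colon X_F\to X_F$, characterized by
\begin{equation}\label{eq:sigma}
v_n(\sigma_F(x))=s(w_n(x))\qquad\text{for all odd }n.
\end{equation}
\end{construction}

In words, $(w_1(x),w_2(x),\dots)$ is the admissible red path through the even vertices of $x$, and $\sigma_F(x)$ is the blue path through the odd vertices of this red path. This is the map defined in \cite[Section 3.2]{AC}.

\begin{proposition}\label{prop:realize}
The pair $(X_F,\sigma_F)$ belongs to $\LHomeo$. The fibers of the maps $v_n$ and $w_n$ form a ladder $L_F$ on it, and $\Delta(L_F)\cong F$.
\end{proposition}
\begin{proof}
As an inverse limit of non-empty finite sets, $X_F$ is non-empty, compact, metrizable and totally disconnected. Since $p$ and $q$ are onto, so are $v_n$ and $w_n$. Their fibers $[u]=v_n^{-1}(u)$ and $[g]=w_n^{-1}(g)$ thus form generating sequences $(\calP_n)$ and $(\calQ_n)$, which agree for even $n$.

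Let $n$ be odd and $g\in W_n$. By \eqref{eq:sigma}, $\sigma_F$ maps $[g]$ into $[s(g)]$. Given $y\in[s(g)]$, a pre-image of $y$ in $[g]$ is the same as a sequence $g_n=g,\ g_{n+2},\ g_{n+4},\dots$, with $g_k\in W_k$, such that
\[
q^2(g_{k+2})=g_k,\qquad s(g_k)=v_k(y)\qquad\text{for all odd }k\ge n.
\]
By (G) and induction, there is exactly one such sequence. So $\sigma_F\colon[g]\to[s(g)]$ is a continuous bijection between compact open sets, and hence a homeomorphism. Taking $n=1$, we see that $\sigma_F$ is a local homeomorphism, and that it is onto because $s(W_1)=V_1$ by (d). Letting $n$ vary, we see that $L_F=(\calP_n,\calQ_n)_{n\ge0}$ is a ladder.

Send each vertex $u$ to $[u]$, the blue edge it emits to $e_{[u]}$, and each red edge $g$ to $f_{[g]}$. These are bijections onto the vertices and edges of $\Delta(L_F)$. For $u\in V_n$ and $g\in W_n$, $n\ge1$, we have
\[
\calP_{n-1}([u])=[p(u)],\qquad \calQ_{n-1}([g])=[q(g)],\qquad \tau_n([g])=[s(g)].
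\]
Since $r=sq$ on red edges and $R(g)=q^{-1}(g)$ for odd $n$, the bijections form an isomorphism.
\end{proof}

\subsection{The two constructions are mutually inverse}

It remains to check that the diagram of a ladder remembers the system.

\begin{lemma}\label{lem:recover}
If $L$ is a ladder on $(X,\sigma)$ and $F\cong\Delta(L)$, then $(X_F,\sigma_F)\sim_{t.c.}(X,\sigma)$.
\end{lemma}
\begin{proof}
Construction \ref{con:system} respects isomorphisms, so we may take $F=\Delta(L)$. Then $X_F=\varprojlim\calP_n$, and $h(x)=(\calP_n(x))_n$ defines a homeomorphism $X\to X_F$ by Lemma \ref{lem:gen}(i). For odd $n$, the definition of the sets $R(f_A)$ gives $w_n(h(x))=f_{\calQ_n(x)}$. Hence
\[
v_n(\sigma_F(h(x)))=s(f_{\calQ_n(x)})=\sigma(\calQ_n(x))=\calP_n(\sigma(x))=v_n(h(\sigma(x))).
\]
The odd coordinates determine a point of $X_F$, so $\sigma_Fh=h\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
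Set $\Phi[(X,\sigma)]=[\Delta(L)]$, where $L$ is any ladder on $(X,\sigma)$, for instance one given by a $\sigma$-refined sequence. Ladders exist by Lemma \ref{lem:exist}, and the choice is irrelevant by Proposition \ref{prop:splice}. A conjugacy carries a ladder to a ladder with an isomorphic diagram. So $\Phi$ is well defined.

Set $\Psi[F]=[(X_F,\sigma_F)]$. If $F'$ is isomorphic to $F$, or is a contraction $F_m$, then by Propositions \ref{prop:realize} and \ref{prop:diagram} it is isomorphic to $\Delta(L_F)$ or to $\Delta((L_F)_m)$. In either case $F'$ is isomorphic to the diagram of a ladder on $(X_F,\sigma_F)$. Thus it is an $l$-diagram, and $(X_{F'},\sigma_{F'})\sim_{t.c.}(X_F,\sigma_F)$ by Lemma \ref{lem:recover}. So $\Psi$ is well defined.

Lemma \ref{lem:recover} says that $\Psi\Phi$ is the identity, and Proposition \ref{prop:realize} says that $\Phi\Psi$ is the identity.
\end{proof}

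\section{Homeomorphisms}\label{sec:homeo}

We finish by identifying the diagrams of invertible systems, which were introduced in \cite[Section 4]{AC}.

\begin{definition}
A separated Bratteli diagram with blue and red edges is an \emph{$h$-diagram} if the following conditions hold.
\begin{enumerate}[(h1)]
\item $D_v=\{B_v,R_v\}$ for every vertex $v$.
\item Every vertex outside level $0$ emits exactly one edge of each color.
\item For every vertex $v$, the blue and the red paths of length two with range $v$ have the same set of sources.
\end{enumerate}
\end{definition}

Suppose that (h1) and (h2) hold, and put $R(f)=R_{s(f)}$. Then (a)--(d) of Definition \ref{def:l} hold, and a red path is determined by its source and its length. So (h3) is equivalent to (e) at even vertices, and to (f) and (g) at odd vertices. Conversely, an $l$-diagram in which every odd vertex emits exactly one red edge satisfies (h1) and (h2), by (a)--(c) and the observation on blue edges in Subsection \ref{sub:back}. Thus the $h$-diagrams are precisely the $l$-diagrams in which every odd vertex emits exactly one red edge.

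\begin{theorem}[Ara--Claramunt]\label{thm:homeo}
An $l$-diagram $F$ is an $h$-diagram if and only if $\sigma_F$ is a homeomorphism. Consequently, $\Phi$ and $\Psi$ restrict to a bijection between conjugacy classes of homeomorphisms of totally disconnected compact metrizable spaces and classes of $h$-diagrams under isomorphism and contraction.
\end{theorem}
\begin{proof}
Identify $F$ with $\Delta(L_F)$. Let $n$ be odd and $y\in Z\in\calP_n$. A set $A\in\calQ_n$ contains exactly one pre-image of $y$ if $\sigma_F(A)=Z$, and none otherwise. So $Z$ emits exactly $|\sigma_F^{-1}(y)|$ red edges. Therefore $F$ is an $h$-diagram if and only if $\sigma_F$ is bijective, that is, a homeomorphism. By Theorem \ref{thm:main}, every $l$-diagram equivalent to an $h$-diagram is then an $h$-diagram, and the second statement follows.
\end{proof}

\end{document}
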